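\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\KK}{\mathcal K}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\operatorname{div}\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Optimal log-log stability for a rigid inclusion in an anisotropic elastic plate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
One boundary measurement determines a rigid inclusion in an anisotropic plate with log-log stability, while a single logarithm suffices in isotropic plates. We show that the second logarithm cannot be removed, even for smooth materials arbitrarily close to an isotropic one, and we find the best exponent. Suppose that the inclusion is of class $C^{k-1,1}$, $k\ge4$, and that the curvature of the plate vanishes at the inclusion no faster than $\exp(-Ar^{-\beta})$, which always holds for some $\beta$. Then an error $\epsilon$ in the data causes an error at most $C(\log|\log\epsilon|)^{-k/\beta}$ in the inclusion. For every $k$ and $\beta$, no larger exponent is possible. A single logarithm is recovered if four couple fields are applied.

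\medskip\noindent\textbf{Mathematics Subject Classification}: 35R30, 35B60, 74K20.

\noindent\textbf{Keywords}: inverse problems, elastic plates, rigid inclusion, optimal stability, unique continuation.
\end{abstract}

\section{Introduction}

Non-destructive testing of a plate seeks to locate hidden defects from loads and deflections observed at its edge. This paper concerns the accuracy with which a rigid inclusion can be located when the material is anisotropic.

We use the Kirchhoff--Love model. Let $\Omega\subset\R^2$ be the middle plane of the plate, $\PP$ the plate tensor, $D\Subset\Omega$ the inclusion, and $\widehat M$ a self-equilibrated couple field on $\partial\Omega$. The transversal displacement is affine on $D$. Subtracting this affine function, we obtain a solution of
\begin{equation}\label{bvp}
\LL w:=\dd(\PP\nabla^2w)=0\ \text{ in }\Omega\setminus\overline D,\qquad w=\partial_nw=0\ \text{ on }\partial D,
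\end{equation}
whose bending moment and shear force on $\partial\Omega$ are prescribed by $\widehat M$. The subtracted function is not observed. Let $\mathcal A$ be the space of affine functions, let $\Sigma\subset\partial\Omega$ be the accessible portion, and set $\|v\|_\Sigma=\|v\|_{L^2(\Sigma)}+\|\partial_nv\|_{L^2(\Sigma)}$. The stability issue is the following.

\emph{If the solutions $w_1,w_2$ corresponding to two inclusions satisfy
\begin{equation}\label{data}
\min_{g\in\mathcal A}\|w_1-w_2-g\|_\Sigma\le\epsilon,
\end{equation}
how large can the Hausdorff distance $d$ between the inclusions be?}

Morassi, Rosset and Vessella \cite{MRV12} proved that $d\le C(\log|\log\epsilon|)^{-\eta}$, with some $\eta\le1$, for $C^{3,1}$ inclusions and a general class of anisotropic materials. They attributed the second logarithm to the lack of strong unique continuation estimates at the boundary. Such an estimate was later found for isotropic plates \cite{ARV}. Following the strategy of \cite{ABRV}, it gave $d\le C|\log\epsilon|^{-\eta}$ for isotropic plates and $C^{6,\alpha}$ inclusions \cite{MRV19}. A single logarithm is also the rate suggested by the examples for conductors in \cite{DR}.

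We prove that the single logarithm is false in the class of \cite{MRV12}, and we determine the correct rate. Let $\exp(-Ar^{-\beta})$ be a lower bound for the size of $\nabla^2w_1$ in discs of radius $r$ centered on $\partial D_1$. For $C^{k-1,1}$ inclusions, Theorem \ref{T1} gives
\[
d\le C(\log|\log\epsilon|)^{-k/\beta}.
\]
It applies under the hypotheses of \cite{MRV12}, whose proof yields the exponent $1/\beta$. Our main result, Theorem \ref{T2}, shows that $k/\beta$ is optimal for every $k\ge4$ and $\beta>0$. As a complement, Theorem \ref{T3} shows that the loss is due to the unknown function $g$ in \eqref{data}. The tensors in our examples vary with $\epsilon$ within one a priori class. We do not decide whether the rate is attained by one fixed tensor.

The examples rest on the identity
\[
b\Big(y+\frac{\gamma}{4b}\Big)^2-b\Big(y-\frac{\gamma}{4b}\Big)^2=\gamma y,
\]
in which $b$ may be any positive function. Two displacements clamped on different curves can therefore differ by an affine function. In an anisotropic plate $b$ can be exponentially small near a point, and there the two curves are far apart even though $\gamma$ is tiny. Along the rest of the inclusion the tilt $\gamma y$ is hidden by a small correction of the boundary, found by a control argument.

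The idea of producing flat solutions by switching between two characteristic modes comes from Alinhac \cite{Ali}; see \cite{CK} for vanishing rates of the form $\exp(-r^{-\beta})$. We also use Runge approximation by duality \cite{Lax}, the duality between control and observation \cite{Do}, and the extension method for Cauchy problems in \cite{ARRV}. Our use of Cauchy data to bound growth near a curve is akin to the hyperplane lemma of \cite{Lo}.

Section 2 contains notation and known results. In Section 3 we state the theorems and derive them from auxiliary results, which are proved in Sections 4--6.

\section{Notation}

Points are written $(x,y)$. We denote by $B_r(P)$ a disc, and set $B_r=B_r(0)$, $B_r^+=B_r\cap\{y>0\}$ and
\[
[v]_U=\|\nabla^2v\|_{L^2(U)}.
\]
The letters $C,c$ denote positive constants, and $\simeq$ means comparability up to such constants. We fix a smooth cutoff $\vartheta$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Near the boundary of an inclusion, $(\sigma,\nu)$ are arclength and signed distance, and $n=\nabla\nu$ points out of the inclusion. A function is \emph{clamped} on a curve if it vanishes there with its gradient.

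Let $V(D)=\{v\in H^2(\Omega):v=0\text{ in }D\}$ and
\[
a(u,v)=\int_\Omega\PP\nabla^2u\cdot\nabla^2v,\qquad \ell(v)=\int_{\partial\Omega}\widehat M\cdot(\partial_yv,-\partial_xv).
\]
The solution of \eqref{bvp} is the unique $w\in V(D)$ with $a(w,\cdot)=\ell$ on $V(D)$. The equilibrium conditions of the inclusion follow, because $\ell$ vanishes on $\mathcal A$.

For symmetric matrices $S$ and $H\neq0$, and for a vector field $\psi$, put
\[
\TT(S,H)=\frac{S\otimes H+H\otimes S}{|H|^2}-\frac{(S\cdot H)\,H\otimes H}{|H|^4},\qquad
\RR\psi=\operatorname{cof}(\nabla\psi)^{sym}.
\]
We set $\TT(S,H)=0$ outside the support of $S$. This tensor has the symmetries of a plate tensor, and $\TT(S,H)H=S$. Also $\dd\RR\psi=0$. Conversely, by Saint-Venant's theorem, on a convex set every smooth symmetric $M$ with $\dd M=0$ equals $\RR\psi$, with $\|\psi\|_{C^j}\le C_j\|M\|_{C^j}$.

For $0<\alpha\le\pi/2$ define the constant, strongly convex tensor
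\[
\PP_\alpha H\cdot H=H_{11}^2+H_{22}^2-2\cos^2\!\alpha\,H_{11}H_{22}+2\sin^2\!\alpha\,H_{12}^2 .
\]
It is isotropic for $\alpha=\pi/2$.

\subsection{A priori information}

For $k=4$ the following are the hypotheses of \cite{MRV12}. Boundary regularity is meant with constants $\rho_0,M_0$, as in Definition 2.1 there.

\emph{i) The domain.} $\Omega$ is a bounded $C^{2,1}$ domain with $|\Omega|\le M_1\rho_0^2$. The open set $\Sigma$ is of class $C^{3,1}$, contains the part of $\partial\Omega$ in one coordinate rectangle, and $|\Sigma|\le(1-\delta_0)|\partial\Omega|$. The inclusions $D_1,D_2$ are simply connected, lie at distance at least $\rho_0$ from $\partial\Omega$, and are of class $C^{k-1,1}$, where $k\ge4$ is an integer.

\emph{ii) The boundary data.} $\widehat M$ has compact support in $\Sigma$ and zero mean, $\ell\ne0$, and $\|\widehat M\|_{L^2}\le F\|\widehat M\|_{H^{-1/2}}$. We normalize $\|\widehat M\|_{H^{-1/2}}=1$.

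\emph{iii) The tensor.} $\PP$ has the usual symmetries, $\|\PP\|_{C^{1,1}(\R^2)}\le M_2$, and $\PP H\cdot H\ge\gamma_0|H|^2$ for symmetric $H$. It satisfies the \emph{dichotomy condition}: the discriminant of the quartic symbol of $\LL$ either vanishes identically or has modulus at least $\delta_1>0$.

The constants in i)--iii) are the \emph{a priori data}. Throughout,
\[
d=\max\{d_{\mathcal H}(\overline{D_1},\overline{D_2}),\,d_{\mathcal H}(\partial D_1,\partial D_2)\},\qquad D_\cup=D_1\cup D_2,\qquad L=|\log\epsilon| .
\]

\subsection{Known estimates}

We use the following results of \cite{MRV12}, numbered as in its arXiv version. All constants depend only on the a priori data, unless stated otherwise.

\begin{enumerate}
\item[(K1)] (Proposition 4.1; see also \cite{MRV11}.) If $\LL v=0$ in $B_{r_3}$ and $r_1<r_2<r_3\le\rho_0$, then $[v]_{B_{r_2}}\le C[v]_{B_{r_1}}^\theta[v]_{B_{r_3}}^{1-\theta}$. Here $C$ and $\theta\in(0,1)$ also depend on the ratios of the radii.
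\item[(K2)] (Lemma 4.4.) $w_i$ is bounded in $H^2(\Omega)$, and in $C^{2,1/2}$ up to $\partial D_i$ away from $\partial\Omega$. The usual local form of this estimate is $\sup_{B_{r/2}(P)}|\nabla^2w_i|\le Cr^{-1}[w_i]_{B_r(P)}$.
\item[(K3)] (Proposition 3.2.) There is $\beta_0>0$ such that $[w_i]_{B_r(P)}^2\ge c\exp(-Cr^{-\beta_0})$ whenever $B_{Cr}(P)\subset\Omega\setminus\overline{D_i}$.
\item[(K4)] (Theorem 3.1, Proposition 3.3 and their proofs.) Let $u=w_1-w_2-g$ with $g\in\mathcal A$ and $\|u\|_\Sigma\le\epsilon\le\epsilon_0$. Then $d\le C(\log L)^{-c}$ and $[u]_{D_1\triangle D_2}\le CL^{-c}$. Moreover $\|u\|_{L^2}\le C\epsilon^c$ on a disc of fixed size near $\Sigma$.
\end{enumerate}

For small $\epsilon_0$, the two boundaries are thus graphs in common charts of fixed size \cite[Proposition 3.6]{ABRV}. These graphs are bounded in $C^{k-1,1}$, and $d$ is comparable to the largest difference between them. Standard elliptic estimates \cite{Ag} will be used without further reference.

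\section{Statement and proof of the main results}

Consider the condition
\begin{equation}\label{V}
\sup_{B_r(P)}|\nabla^2w_1|\ge\exp(-Ar^{-\beta})\qquad\text{for all }P\in\partial D_1,\ 0<r\le\rho_0 .
\end{equation}
By (K3) it always holds with $\beta=\beta_0$ and with $A$ depending only on the a priori data.

\begin{theo}[Stability]\label{T1}
Assume i)--iii), \eqref{V}, and \eqref{data} with $\epsilon<e^{-e}$. Then
\[
d\le C(\log|\log\epsilon|)^{-k/\beta},
\]
where $C$ depends only on the a priori data, $k$, $A$ and $\beta$.
\end{theo}

\begin{theo}[Optimality]\label{T2}
Let $k\ge4$, $\beta>0$, $\eta>k/\beta$, $0<\alpha<\pi/(2\beta+2)$ and $\tau>0$. There exist $\Omega$, $\Sigma$, a smooth $\widehat M$, a set of a priori data and a constant $A$ with the following property. For every sufficiently small $\epsilon$ there are a smooth tensor $\PP$ with $\|\PP-\PP_\alpha\|_{C^k}\le\tau$, and inclusions $D_1,D_2$, for which i)--iii), \eqref{V} and \eqref{data} hold and
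\[
d_{\mathcal H}(\overline{D_1},\overline{D_2})\ge(\log|\log\epsilon|)^{-\eta}.
\]
\end{theo}

Taking $\alpha$ close to $\pi/2$ and $\beta$ small, we see that the single logarithm fails in every $C^k$ neighborhood of an isotropic tensor. Taking $\beta$ large, we see that no log-log exponent is valid for all materials.

\begin{theo}[Known rigid displacement]\label{T3}
Assume i)--iii) and $\|w_1-w_2\|_\Sigma\le\epsilon<1$. Then $d\le C|\log\epsilon|^{-\eta_0}$, where $C,\eta_0>0$ depend only on the a priori data.
\end{theo}

\begin{cor}
Assume i) and iii). Let $\widehat M^1,\dots,\widehat M^4$ be couple fields such that every combination $\sum c_j\widehat M^j$ with $|c|=1$ has $H^{-1/2}$ norm at least $1$ and, once normalized, satisfies ii). If \eqref{data} holds for each $\widehat M^j$, with $\epsilon<1/4$, then $d\le C|\log\epsilon|^{-\eta_0}$.
\end{cor}

\begin{proof}
The four minimizers $g^j$ lie in the three-dimensional space $\mathcal A$, so $\sum c_jg^j=0$ for some unit vector $c$. Apply Theorem \ref{T3} to $\sum c_j\widehat M^j$.
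\end{proof}

Theorems \ref{T1} and \ref{T3} rest on the next three statements. In them, $r_0$ is a small constant depending on the a priori data.

\begin{prop}[Continuation from Cauchy data]\label{Pc}
Let $u$ be as in (K4). There is $\mu>0$ such that
\begin{gather}
|u|+|\nabla u|+|\nabla^2u|\le C\exp(-cs^\mu L)\quad\text{where }s\le\dist(\cdot,D_\cup)\le r_0,\label{c1}\\
[u]_{\{\dist(\cdot,D_\cup)<r_0\}}\le CL^{-c}.\label{c2}
\end{gather}
\end{prop}

\begin{prop}[Continuation from a thin layer]\label{Pl}
Let $D$ be an inclusion as in i), $P\in\partial D$ and $0<s\le r\le r_0$. Let $v\in V(D)$ satisfy $\LL v=0$ in $\Omega\setminus\overline D$. Then, for some $\theta\in(0,1)$,
\[
[v]_{B_r(P)}\le C\Big(\frac{r^2}{s^2}[v]_{B_{4r}(P)\cap\{\dist(\cdot,D)<s\}}\Big)^\theta[v]_{B_{4r}(P)}^{1-\theta}.
\]
\end{prop}

\begin{lem}\label{Li}
Let $I>0$ be nondecreasing on $[s,\bar r]$. Suppose that
\[
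I(r)\le K(r/s)^mI(s)^\theta I(\Lambda r)^{1-\theta}\qquad\text{for }s\le r\le\bar r/\Lambda,
\]
where $K\ge1$, $m\ge0$, $\Lambda>1$ and $0<\theta<1$. Then, with $C$ and $\iota\in(0,1]$ depending only on $\theta$ and $\Lambda$,
\[
\log\frac{I(r)}{I(s)}\le C\log K+Cm\log\frac{2r}s+C\Big(\frac r{\bar r}\Big)^\iota\log\frac{I(\bar r)}{I(s)}.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume that $\epsilon\le\epsilon_0$ and that $d>0$ is small. Choose a common chart in which $D_i=\{y<\psi_i(x)\}$ and $h=\psi_2-\psi_1$ satisfies $|h(0)|\ge cd$. Since $|h|\le Cd$ and $|h^{(k)}|\le C$, interpolation gives $|h'|\le Cd^{1-1/k}$. Hence $|h|\ge cd$ for $|x|\le8r$, where $r=c\,d^{1/k}$.

Let $\psi_i$ be the lower graph and $P=(0,\psi_i(0))$. In $B_{4r}(P)$, the layer of width $cd$ along $D_i$ lies in the other inclusion. Proposition \ref{Pl} and \eqref{c2} give $[w_i]_{B_r(P)}\le Cd^{-2}L^{-c}$. By \eqref{c2}, the same bound holds for $w_1$.

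The point $(0,\psi_1(0))$ is within $Cd\ll r$ of $P$. Thus (K2) and \eqref{V} imply
\[
\exp(-Cd^{-\beta/k})\le Cd^{-3}L^{-c},
\]
and therefore $\log L\le Cd^{-\beta/k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Again let $\epsilon\le\epsilon_0$, let $d>0$ be small, and put $u=w_1-w_2$. In the coordinates $(\sigma,\nu)$ of $\partial D_1$ we have $\partial D_2=\{\nu=h(\sigma)\}$, with $\|h\|_{C^2}\le C$ and $|h'|\le C\sqrt d$. The function $\rho=(|h|+h'^2)^{1/2}$ is uniformly Lipschitz.

Put $\omega=d^{-\beta_0-1}$. Let $\chi(\sigma)$ be the mollification, at scale $\omega^{-5}$, of $\exp(-\omega^5\dist(\sigma,\{\rho\ge\omega^{-3}\}))$. Then $|\chi^{(j)}|\le C\omega^{5j}\chi$. Moreover $|h|\le C\omega^{-6}$ on the support of $\chi'$, and $\chi\le e^{-c\omega^2}$ where $\rho\le\omega^{-3}/2$. Set
\[
\mathsf e=|\nabla^2w_1|^2+|\nabla^2w_2|^2,\qquad I(r)=\int_{\{-h^-<\nu<h^++r\}}\chi\,\mathsf e .
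\]
The gap $D_1\triangle D_2$ contains a disc of radius $cd$ on which $\chi=1$. Hence $I(0)\ge e^{-\omega}$ by (K3).

Let $s=\omega^{-m}$, with a large constant $m$ to be chosen, and suppose that $s^\mu L\ge\omega^2$. By \eqref{c1}, the functions $u,\nabla u,\nabla^2u$ are $O(e^{-c\omega^2})$ for $\nu\ge h^++s/2$. Such errors, even multiplied by powers of $\omega$, are negligible compared with $I(0)$, and we omit them.

\textbf{Step 1.} Test the equation of $w_i$ with $\chi\zeta w_i$. Here $\zeta=1$ for $\nu\le h^++s/4$, $\zeta=0$ for $\nu\ge h^++s$, and $|\nabla^j\zeta|\le Cs^{-j}$. In the gap, the terms containing derivatives of $\chi$ are absorbed by the Poincar\'e inequality on normal segments, because $|h|\omega^5\le C/\omega$ there.

On each normal segment of the layer $h^+<\nu<h^++s$, one of $w_1,w_2$ is clamped at the inner end, and $u$ is negligible at the outer end. So $s^{-2}w_i$ and $s^{-1}\nabla w_i$ are bounded in $L^2$ of the segment by $C\mathsf e^{1/2}$. We obtain $I(0)\le C(I(s)-I(0))$. With the local estimate in (K2), this gives
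\begin{equation}\label{thin}
I(s)\le C(I(s)-I(0))\le C\,\frac sr\,I(r),\qquad Cs\le r\le\omega^{-8}.
\end{equation}

\textbf{Step 2.} Let $s\le r\le\omega^{-8}$, and let $P\in\partial D_\cup$ satisfy $\rho(\sigma(P))\ge\omega^{-3}/2$. Call a set $U\subset B_{\Lambda r}(P)$ \emph{controlled} if
\[
\int_U\mathsf e\le\omega^C\Big(\int_{B_{\Lambda r}(P)\cap\{\nu<h^++s\}}\mathsf e\Big)^\theta\Big(\int_{B_{\Lambda r}(P)}\mathsf e\Big)^{1-\theta},
\]
with constants $C,\theta,\Lambda$ independent of $m$. Since $u$ is negligible outside the layer, it suffices to verify this for one of $w_1,w_2$. We claim that $B_r(P)$ is controlled.

First, a disc $B_r(P')$ with $P'\in\partial D_\cup$ is controlled if
\begin{equation}\label{wide}
|h|\ge\omega^{-6}r/16\quad\text{for }|\sigma-\sigma(P')|\le50r .
\end{equation}
To see this, suppose for instance that $h>0$ there. If $h(\sigma(P'))\le10r$, apply Proposition \ref{Pl} to $w_1$ at the point of $\partial D_1$ below $P'$, with radius $11r$ and layer width $\omega^{-6}r/16$. Otherwise apply (K1) to $w_1$, starting from $B_{r/4}(P'-rn)$, which lies in the gap.

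On the interval $|\sigma-\sigma(P)|\le300r$, either $|h|\ge\omega^{-6}/16$ throughout or $|h'|\ge\omega^{-3}/8$ throughout. If \eqref{wide} fails at $P$, the second alternative holds. Then the gap has width $o(r)$ on this interval, and \eqref{wide} holds at the two points where $\partial B_{200r}(P)$ meets $\partial D_\cup$. Applying (K1) along the rest of this circle, we find that an annulus of width $cr$ around it is controlled. Each $w_i$ vanishes on a fixed fraction of the annulus. The Caccioppoli and Poincar\'e inequalities now show that $B_r(P)$ is controlled.

\textbf{Step 3.} Cover $\partial D_\cup$ by discs $B_r(P)$ whose enlargements have bounded overlap. Discs with $\rho(\sigma(P))<\omega^{-3}/2$ contribute negligibly to $I$. On the others we use Step 2 and the slow variation of $\chi$. Summing with H\"older's inequality, and enlarging $\Lambda$, we get
\[
I(r)\le\omega^CI(s)^\theta I(\Lambda r)^{1-\theta},\qquad s\le r\le\omega^{-8}/\Lambda .
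\]
Since $e^{-\omega}\le I\le C$, Lemma \ref{Li} gives $I(r)\le\omega^{C}I(s)$ for $r=\omega^{-8-1/\iota}$, with $C$ independent of $m$. For large $m$ this contradicts \eqref{thin}. Hence $L\le\omega^{2+m\mu}$, which proves the theorem.
\end{proof}

We turn to Theorem \ref{T2}. Fix $\beta'\in(0,\beta]$ with $k(1+\beta')<\eta\beta$. Given an integer $Q\ge k+10$ and a small parameter $s>0$, set
\begin{equation}\label{par}
\delta=s^Q,\quad t=|\log\delta|^{-1/\beta},\quad \varrho_1=t^{1+\beta'},\quad\varrho_2=t^{1+\beta},\quad\gamma=\delta\varrho_1^k .
\end{equation}

\begin{prop}[An approximate pair]\label{Pa}
There are $\Omega$, $\Sigma$, a smooth $\widehat M$, a number $R>0$ and a smooth domain $D^0$ with $0\in\partial D^0$, all independent of $Q$ and $s$, with the following property. For small $s$ there exist smooth domains $D_+\subset D_-$, a smooth tensor $\PP_1$, and functions $w_\pm\in V(D_\pm)$, smooth on $\overline\Omega\setminus D_\pm$, such that:
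\begin{enumerate}
\item[(a)] $\|\PP_1-\PP_\alpha\|_{C^k}\le\tau/2$. The curves $\partial D_\pm$ are uniformly $C^k$ and converge to $\partial D^0$ in $C^1$, and $d_{\mathcal H}(\overline{D_+},\overline{D_-})\ge c\varrho_1^k$.
\item[(b)] $w_+$ is the solution for $\PP_1$ and $D_+$, and it satisfies \eqref{V} with $A$ independent of $s$.
\item[(c)] In $\Omega\setminus D_-$ we have $w_+-w_-=\varphi:=\gamma y(1-\xi)$. Here $|\nabla^j\xi|\le C_js^{-j}$, and $\xi$ is supported within distance $s/2$ of $\Gamma:=\partial D^0\setminus B_R\subset\partial D_-$.
\item[(d)] Outside $B_{R/8}$, the derivatives of order $j$ of $\partial D_-$, $\PP_1$ and $w_\pm$ are $O(1+\gamma s^{-j-2})$. Moreover $\partial_\nu^2w_\pm\ge c$ on $\partial D_-\setminus B_{R/8}$.
\end{enumerate}
\end{prop}

\begin{prop}[Correction of the pair]\label{Pb}
There are $Q$ and $\kappa>0$ such that the following holds for small $s$. There is a smooth tensor $\PP$, with $\|\PP-\PP_1\|_{C^k}\le s$, for which $w_+$ is still the solution corresponding to $D_+$. There is also a domain $D_2$, bounded by a normal graph over $\partial D_-$ of $C^k$ norm at most $s$, whose solution satisfies
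\[
\|w_+-w_2-\gamma y\|_\Sigma\le\exp(-s^{-\kappa}).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{T2}]
The symbol of $\PP_\alpha$ has the four distinct roots $\pm e^{\pm i\alpha}$. So we may assume $\tau$ small enough that iii) holds uniformly for all tensors within $\tau$ of $\PP_\alpha$. Take $D_1=D_+$ and $\epsilon=\exp(-s^{-\kappa})$. Then $\log|\log\epsilon|=\kappa t^{-\beta}/Q$, while the distance between the inclusions is at least $c\,t^{k(1+\beta')}-s$. Since $k(1+\beta')<\eta\beta$, the required inequality holds for small $s$. Normalizing the fixed field $\widehat M$ changes only constants.
\end{proof}

\section{Proofs of Propositions \ref{Pc} and \ref{Pl} and of Lemma \ref{Li}}

\begin{proof}[Proof of Proposition \ref{Pc}]
By \eqref{data} and (K2), $g$ is bounded. In each common chart, $\partial D_\cup$ is the graph of the maximum of two functions, so it is uniformly Lipschitz. A point at distance $s$ from $D_\cup$ can therefore be joined to the disc in (K4) by a chain of at most $C(1+|\log s|)$ discs, the last ones lying in a cone. Iterating (K1) gives $[u]\le C\exp(-cs^\mu L)$ on every disc of the chain.

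Interpolation with (K2) gives the pointwise bound on $\nabla^2u$, after increasing $\mu$. Integration along the chain gives the bounds on $\nabla u$ and $u$. This proves \eqref{c1}.

For \eqref{c2}, take $s=L^{-1/(2\mu)}$. Use (K4) in the gap, (K2) within distance $s$ of $D_\cup$, and \eqref{c1} farther away. On $D_1\cap D_2$ we have $\nabla^2u=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pl}]
Write $B=B_{4r}(P)$, and let $m$ be the quantity in parentheses. Choose $\zeta$ equal to $1$ near $\overline D$ and to $0$ at distance at least $s$ from $D$, with $|\nabla^j\zeta|\le Cs^{-j}$. For $\phi\in H^2_0(B)$,
\[
|a(v,\phi)|=|a(v,\zeta\phi)|\le Cm[\phi]_B .
\]
Let $z\in H_0^2(B)$ solve $a(z,\cdot)=a(v,\cdot)$ on $H_0^2(B)$. Then $[z]_B\le C\min\{m,[v]_B\}$. The function $v-z$ solves the equation in $B$ and equals $-z$ in $D$. Apply (K1) to it on the discs with center $P-\frac r2n$ and radii $r/4$, $2r$, $3r$. The first disc lies in $D$, the second contains $B_r(P)$, and the third lies in $B$.
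\end{proof}

\begin{proof}[Proof of Lemma \ref{Li}]
The function $Y(r)=\log(I(r)/I(s))$ satisfies
\[
Y(r)\le\log K+m\log(r/s)+(1-\theta)Y(\Lambda r).
\]
Iterate until $\bar r/\Lambda<\Lambda^jr\le\bar r$, and choose $\iota$ with $\Lambda^{-\iota}\ge1-\theta$.
\end{proof}

\section{Proof of Proposition \ref{Pa}}

In this section $r=|(x,y)|$.

\medskip\noindent\textbf{Step 1. A clamped solution that vanishes to infinite order.}
Put $\lambda_\pm=\pm\cos\alpha+i\sin\alpha$ and $z_\pm=x+\lambda_\pm y$. The operator $\LL_\alpha$ associated with $\PP_\alpha$ is the product of the four operators $\partial_y-\lambda\partial_x$, $\lambda\in\{\lambda_\pm,\overline{\lambda_\pm}\}$. For a function $g$ on $\mathbb C$ define
\[
\KK g=\frac{\Im\,(g(z_+)-g(z_-))}{2\sin2\alpha}.
\]
If $g$ is holomorphic near an interval of $\R$ and real on it, then $\KK g$ is clamped on that interval, and $\partial_y^2\KK g=g''$ there.

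Wherever $g$ is holomorphic near both $z_\pm$, we have $\LL_\alpha\KK g=0$. With $Y_\pm=\lambda_\pm g''(z_\pm)$, the entries of $\nabla^2\KK g$ are proportional to $\Im(\lambda_+^jY_+-\lambda_-^jY_-)$, $j=-1,0,1$. All three vanish exactly when $Y_+=Y_-\in\R$. Hence
\begin{equation}\label{hess}
|\nabla^2\KK g|\simeq|\Im Y_-|+|Y_+-Y_-| .
\end{equation}

Fix $\theta_0\in(\alpha,\pi/(2\beta+2))$, and let $f(z)=\exp(-z^{-\beta})$. In the sector $|\arg z|\le\theta_0$ the function $f$ is flat at $0$, and $(\log f'')'=\beta z^{-\beta-1}(1+O(|z|^\beta))$. Thus, for small $z$ in this sector,
\begin{equation}\label{mono}
\frac{\partial}{\partial\Re z}\log|f''(z)|\ge c|z|^{-\beta-1}.
\end{equation}
Choose an even integer $N\ge k\beta/\beta'$ so large that $\sin(\alpha\pm N\theta)>0$ for $\theta$ in some interval $[\theta_1,\theta_2]\subset(\alpha,\theta_0)$. For $\Re z>0$, let $G(z)$ be $f(z)$ times an even cutoff in $\arg z$, equal to $1$ for $|\arg z|\le\theta_1$ and to $0$ for $|\arg z|\ge\theta_2$. Extend $G$ by $G(-z)=G(z)$. Then $G$ is smooth on $\mathbb C$.

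Let $q$ be the even polynomial with $q(0)=0$ and $q''=\delta(1+(z/\varrho_1)^N)$, and put
\[
W_0=\KK G,\qquad W_\delta=\KK(G+q).
\]
These functions are even in $x$ and in $y$, and clamped on $\{y=0\}$. Moreover $W_\delta\to W_0$ in $C^\infty_{loc}$ as $s\to0$.

Let $\mathcal S$ be the union of the sectors in which $z_+$ or $z_-$ satisfies $\theta_1\le|\arg(\pm z)|\le\theta_2$. Outside $\mathcal S$ both functions solve $\LL_\alpha W=0$. The factor $\partial_y-\lambda_\pm\partial_x$ maps $G(z_\pm)$ to a multiple of $(\bar\partial G)(z_\pm)$. Consequently
\[
\LL_\alpha W_\delta=\LL_\alpha W_0=-\dd S,
\]
where the symmetric matrix $S$ is a constant linear combination of first derivatives of the real and imaginary parts of $(\bar\partial G)(z_\pm)$. It is supported in $\overline{\mathcal S}$.

We now bound the Hessian from below on $\mathcal S$, for small $r$. By symmetry we work in the first quadrant. There $0\le\arg z_+\le\alpha$, so $G=f$ near $z_+$. The point $z^*=|\Re z_-|+i\Im z_-$ has the same imaginary part as $z_+$, and
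\[
\Re z_+-\Re z^*=2\min\{x,y\cos\alpha\}.
\]
On $\mathcal S$ this is at least $cr$. By \eqref{mono}, every derivative of $G$ at $z_-$ is therefore $O(e^{-cr^{-\beta}}|f''(z_+)|)$ on $\mathcal S$.

Also on $\mathcal S$, the choice of $N$ gives
\[
\Im(\lambda_-q''(z_-))\ge cm,\qquad|q''(z_\pm)|\le Cm,\qquad\text{where }m=\delta(1+(r/\varrho_1)^N).
\]
By \eqref{hess}, the matrix $H=\nabla^2W_\delta$ satisfies $|H|\simeq|f''(z_+)|+m$ on $\mathcal S$. It follows that
\[
|\nabla^jH|\le C_jr^{-j(1+\beta)}|H|,\qquad|\nabla^jS|\le C_je^{-cr^{-\beta}}|H| .
\]
The same bounds hold for $W_0$, with $m=0$. Hence all derivatives of $\TT(S,\nabla^2W_\delta)$ are $O(e^{-cr^{-\beta}})$, uniformly in $s$.

Take a small $R_0$ and define
\[
\PP^\delta=\PP_\alpha+\vartheta(r/R_0)\,\TT(S,\nabla^2W_\delta),
\]
and likewise $\PP^0$ with $W_0$. These tensors are uniformly smooth, lie within $\tau/4$ of $\PP_\alpha$ in $C^k$, and $\PP^\delta\to\PP^0$ in $C^\infty$. In $B_{R_0}$ the field $M_\delta=\PP^\delta\nabla^2W_\delta=\PP_\alpha\nabla^2W_\delta+S$ satisfies $\dd M_\delta=0$. The same is true for $W_0$.

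Finally we locate the zeros of $\nabla^2W_0$ near the origin. There are none in $\mathcal S$. Off $\mathcal S$ and off the axes we have $|Y_+|\ne|Y_-|$ by \eqref{mono}, so there are none there either. On the $x$-axis, $\partial_y^2W_0=f''(|x|)>0$. On the positive $y$-axis, a zero requires $\lambda_+f''(\lambda_+y)$ to be real, and the argument of this number is unbounded as $y\to0$. We can thus fix $R<R_0/10$ such that $\nabla^2W_0\ne0$ on a closed annulus $\mathcal U\subset\{3R<r<5R\}$.

\medskip\noindent\textbf{Step 2. Extension to the whole plate.}
Let $D^0\subset\{y<0\}$ be a smooth convex domain containing the lower half of $B_1$. Let $\Omega$ be a large disc and $\Sigma$ one half of its boundary. Call a couple field \emph{admissible} if it is smooth, has zero mean and has compact support in $\Sigma$. In this step $\LL$ and $a$ refer to $\PP^0$.

We claim that there is an admissible field whose solution $W^*\in V(D^0)$ is as close as we wish to $W_0$ in $C^{k+3}(\overline{B^+_{5R}})$, and satisfies $\partial_\nu^2W^*>0$ on $\partial D^0\setminus B_{R/8}$.

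Choose a smooth function $\widetilde W$ on $\overline\Omega\setminus D^0$ that is clamped on $\partial D^0$, equals $W_0$ in $B_{7R}^+$, vanishes near $\partial\Omega$, and has $\partial_\nu^2\widetilde W>0$ on $\partial D^0\setminus\{0\}$. Adding a term equal to $\nu^3\psi(\sigma)$ near $\partial D^0$ changes $\int g\,\LL\widetilde W$, for $g\in\mathcal A$, by $\int_{\partial D^0}m_1\psi g$ with a nonvanishing weight $m_1$. Taking $\psi$ supported on a curved arc, we can arrange that $\LL\widetilde W$ is orthogonal to $\mathcal A$.

Approximate $\LL\widetilde W$ in $L^2$ by a function $F_1\in C_c^\infty(\Omega\setminus\overline{D^0\cup B_{6R}})$ that is orthogonal to $\mathcal A$. The solution $W'\in V(D^0)$ of $a(W',v)=\int F_1v$ is then close to $\widetilde W$ in $C^2$ near $\partial D^0$, and in $C^{k+3}(\overline{B_{5R}^+})$.

Let $O$ be a neighborhood of $\overline{D^0\cup B_{6R}}$ such that $\Omega\setminus\overline O$ is connected and contains the support of $F_1$. Suppose that $\phi\in L^2(O)$ is orthogonal to the solutions of all admissible fields, and let $v\in V(D^0)$ solve $a(v,\cdot)=\int_O\phi\,\cdot$. Then $\ell(v)=0$ for all admissible fields, so $\nabla v$ is constant on $\Sigma$. Thus $v-g$ has zero Cauchy data on $\Sigma$ for some $g\in\mathcal A$, and $v=g$ in $\Omega\setminus\overline O$ by unique continuation. Therefore
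\[
\int_O\phi W'=a(v,W')=\int F_1g=0.
\]
So $W'$ is a limit in $L^2(O)$ of solutions of admissible fields. Local elliptic estimates prove the claim. We fix such a field $\widehat M$.

Now we glue $W^*$ to $W_\delta$. In $B_{5R}^+$ write $\PP^0\nabla^2W^*-M_\delta=\RR\psi$, with $\psi$ small in $C^{k+1}$. Let $\chi$ be a radial cutoff which passes from $0$ to $1$ inside $\mathcal U$. Set
\begin{gather*}
W=W_\delta+\chi(W^*-W_\delta),\qquad M=M_\delta+\RR(\chi\psi),\\
\PP'=(1-\chi)\PP^\delta+\chi\PP^0,\qquad \PP''=\PP'+\TT(M-\PP'\nabla^2W,\nabla^2W),
\end{gather*}
where $M=\PP^0\nabla^2W^*$ outside $B_{5R}$. The last term of $\PP''$ is small in $C^k$ and supported in $\mathcal U$. We extend it smoothly into $\{y<0\}$, without entering $B_{3R}$.

Then $\PP''\nabla^2W=M$ and $\dd M=0$. Hence $W$ is the solution for $\PP''$, $D^0$ and $\widehat M$. Both $W$ and $\PP''$ are uniformly smooth, and we may assume that $\|\PP''-\PP_\alpha\|_{C^k}\le\tau/3$. Also $\partial_\nu^2W\ge c$ on $\partial D^0\setminus B_{R/8}$. We keep $W=W_\delta$ in the whole disc $B_{3R}$, and extend $W$ smoothly across the rest of $\partial D^0$.

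\medskip\noindent\textbf{Step 3. The two inclusions.}
In $B_{3R}$ write $W=y^2b$, where $b(x,y)=\int_0^1(1-\theta)\,\partial_y^2W(x,\theta y)\,d\theta$. For small constants $c_1\ll c_0$ consider
\[
U_1=\{|x|\le2c_0t,\ |y|\le2c_0\varrho_1\},\qquad U_2=\{c_0t\le|x|\le2R,\ |y|\le2c_1\varrho_2\}.
\]
Let $\varrho=\varrho_2$ on $U_2$ and $\varrho=\varrho_1$ on $U_1\setminus U_2$. We claim that on $U_1\cup U_2$
\begin{equation}\label{b}
\partial_y^2W\simeq b\simeq f''(|x|)+q''(x),\qquad|\nabla^jb|\le C_j\varrho^{-j}b,\qquad\gamma/b\le C\varrho^k .
\end{equation}

On $U_1$, all derivatives of $W_0$ are $O(\delta^2)$ if $c_0$ is small. Moreover $q''(z)=q''(x)(1+O(c_0))$ for $|z-x|\le4c_0\varrho_1$. On $U_2$, the function $G$ is holomorphic for $|z-x|\le4c_1\varrho_2$, and there $(G+q)''(z)=(G+q)''(x)(1+O(c_1))$. The first two assertions in \eqref{b} follow from these facts and the Cauchy estimates. Finally, $\gamma/b\le C\varrho_1^k$ on $U_1$, while on $U_2$
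\[
\gamma/b\le C\varrho_1^k(\varrho_1/t)^N\le Ct^{k+\beta'N}\le C\varrho_2^k .
\]

Let $\xi$ be a cutoff as in (c), equal to $1$ within distance $s/4$ of $\Gamma$, and put $\tilde\gamma=\gamma(1-\xi)$. Define
\begin{gather*}
\zeta=\vartheta\Big(\frac xR\Big)\Big[\vartheta\Big(\frac x{c_0t}\Big)\vartheta\Big(\frac y{c_0\varrho_1}\Big)+\Big(1-\vartheta\Big(\frac x{c_0t}\Big)\Big)\vartheta\Big(\frac y{c_1\varrho_2}\Big)\Big],\\
E=\frac{\zeta\tilde\gamma^2}{16b},\qquad w_\pm=W\pm\frac{\tilde\gamma y}2+E .
\end{gather*}
Where $\zeta=1$ we have
\[
w_\pm=b\Big(y\pm\frac{\tilde\gamma}{4b}\Big)^2 .
\]
Let $D_\pm$ be obtained from $D^0$ by replacing the segment $|x|<R$ of its boundary with the curve $y=\mp\tilde\gamma/(4b)$. By \eqref{b}, the function $\tilde\gamma/(4b)$ is $O(\varrho^k)$, bounded in $C^k$ and small in $C^1$. So these curves are uniformly $C^k$ graphs, and they lie where $\zeta=1$. They join $\Gamma$ smoothly, because $\tilde\gamma=0$ near $\Gamma$.

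Hence $D_+\subset D^0\subset D_-$, and $w_\pm$ is clamped on $\partial D_\pm$. At $x=0$ the two curves are at distance $\simeq\gamma/\delta=\varrho_1^k$.

Set
\[
\PP_1=\PP''+\TT\big(-\PP''\nabla^2(\varphi/2+E),\,\nabla^2w_+\big).
\]
On $U_1\cup U_2$, away from the support of $\nabla\xi$, \eqref{b} gives
\[
|\nabla^{j+2}E|\le C_j\varrho^{2k-2-j}b,\qquad|\nabla^2w_+|\simeq b,\qquad|\nabla^{j+2}w_+|\le C_j\varrho^{-j}b .
\]
So the derivatives of order $j\le k$ of $\PP_1-\PP''$ are $O(\varrho^{k-2})$ there. Outside $B_{R/8}$ we have $|\nabla^2w_+|\simeq1$ on the support of $\PP_1-\PP''$, and the derivatives of order $j$ of this tensor are $O(\gamma s^{-j-2})$. This proves (a), (c) and (d).

By construction $\PP_1\nabla^2w_+=M$ in $\Omega\setminus D_+$, and $w_+=W^*+\gamma y/2$ near $\partial\Omega$. So $w_+$ is the solution for $\PP_1$, $D_+$ and $\widehat M$. Lastly, $|\nabla^2w_+|\ge c\exp(-|x|^{-\beta})$ on $\partial D_+\cap B_R$, and $|\nabla^2w_+|\ge c$ on $\Gamma$. Every disc of radius $r$ centered on $\partial D_+$ contains a point of $\Gamma$ or a boundary point with $|x|\ge r/4$. This gives \eqref{V}, and (b) is proved.\qed

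\section{Proof of Proposition \ref{Pb}}

In this section $(\sigma,\nu)$ refer to $\partial D_-$, and $V=V(D_-)$. We put $\Gamma'=\partial D_-\setminus\overline{B_{R/4}}$ and $\mathcal H=H_0^{k+1}(\Gamma')$.

Moving $\partial D_-$ acts, to first order, only through the bending moment. We first add a small oscillation to the tensor, which forces the bending moment to detect the shear force as well.

For a constant tensor $\PP_\infty$ within $\tau$ of $\PP_\alpha$, written in any orthonormal frame, let $Z(X,Y)=e^{iX}Z_0(Y)$ be the solution of its plate equation that decays as $Y\to+\infty$ and has $Z_0(0)=0$, $Z_0'(0)=1$. These tensors form a compact family. So we can fix $\rho\in C_c^\infty(0,1)$, $\rho\ge0$, supported so close to $0$ that
\begin{equation}\label{J}
\int_0^1\rho Z_0\,dY\ne0\qquad\text{for all of them.}
\end{equation}
Let $\omega(\sigma)$ be a cutoff equal to $1$ on $\Gamma'$ and to $0$ in $B_{R/8}$. With $K=2k+2$, set
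\[
\psi=s^{K+2}\omega(\sigma)\cos(\sigma/s^2)\,\rho(\nu/s^2)\,n(\sigma),\qquad\PP=\PP_1+\TT(\RR\psi,\nabla^2w_+).
\]
By (d), the derivatives of order $j$ of $\PP-\PP_1$ are $O(s^{K-2j})$. Since $\PP\nabla^2w_+=\PP_1\nabla^2w_++\RR\psi$, and $\psi$ has compact support in $\Omega\setminus\overline{D_+}$, the function $w_+$ is still the solution. From now on $a$ and $\LL$ refer to $\PP$.

Fix a smooth $\phi\ge0$, equal to $1$ on $B_{R/2}$ and supported in $B_{3R/4}$. Put $\chi=\exp(-\phi/\sqrt s)$. This weight varies by a bounded factor on discs of radius $\sqrt s$, and it equals $1$ on the support of $\xi$. For $v\in V$ define
\[
|v|_*=\|\chi\nabla^2v\|_{L^2(\{0<\nu<s\})},\qquad
\mathcal O(v)=\sup_{\|h\|_{\mathcal H}\le1}\Big|\int_{\Gamma'}\chi h\;\PP\nabla^2w_-\cdot\nabla^2v\,d\sigma\Big| .
\]

\begin{lem}[Observation by the bending moment]\label{Lo}
There are $p,\kappa>0$, independent of $Q$, such that for small $s$ every $v\in V$ with $\LL v=0$ in $\Omega\setminus\overline{D_-}$ satisfies
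\[
|v|_*\le s^{-p}\,\mathcal O(v)+\exp(-s^{-\kappa})\|v\|_{H^2(\Omega)}.
\]
\end{lem}

\begin{proof}
Take $p=(K+2)(k+3)+k+1$ and $\kappa=\iota/4$, where $\iota$ is given by Lemma \ref{Li} for $\Lambda=4$ and the exponent $\theta$ of Proposition \ref{Pl}. Suppose that the inequality fails along a sequence $s\to0$, for functions $v$ with $[v]_\Omega=1$. We pass to subsequences freely.

\textbf{Step 1. A point of bounded growth.} Let
\[
I(r)=\max_{P\in\partial D_-}\chi(P)[v]_{B_r(P)}\le1 .
\]
Covering the layer by discs gives $|v|_*\le Cs^{-1/2}I(2s)$. Hence $I(2s)\ge\exp(-2s^{-\kappa})$. By Proposition \ref{Pl},
\[
I(r)\le C(r/s)^3I(2s)^\theta I(4r)^{1-\theta},\qquad 2s\le r\le\sqrt s .
\]
Lemma \ref{Li} now yields $I(10s)\le CI(2s)$. Let $P$ attain $I(2s)$. Since $\chi(P)\ge\exp(-2s^{-\kappa})$ and $\kappa<1/2$, we have $P\notin B_{R/2}$.

Use the coordinates $\sigma=\sigma(P)+sx$, $\nu=sy$, and put $\tilde v=v/(s[v]_{B_{2s}(P)})$. The rescaled form is $a^0+a^1$, where $a^0$ comes from $\PP_1$ and $a^1$ from $\PP-\PP_1$. By (d), the coefficients of $a^0$ converge in $C^\infty$ to those of a form $a_\infty$ with a constant tensor $\PP_\infty$. The coefficients of $a^1$ are $O(s^{K-j})$ in $C^j$, are supported in $\{y<s\}$, and vanish near $\{y=0\}$.

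Thus $\tilde v$ is bounded in $C^5(\overline{B_8^+})$. It converges in $C^4$ to a clamped solution $v_\infty\not\equiv0$ of the constant coefficient equation.

\textbf{Step 2. The bending moment is small.} On $\Gamma'$ we have $\PP\nabla^2w_-\cdot\nabla^2v=m\,\partial_\nu^2v$, where $m\ge c$ is smooth at scale $s$. Also $\mathcal O(v)\le s^p|v|_*\le Cs^{p-1/2}I(2s)$. After rescaling, this gives
\[
\|\partial_y^2\tilde v(\cdot,0)\|_{H^{-k-1}(-4,4)}\le Cs^{p-k-1}.
\]
Mollifying at scale $s^{K+2}$ and using the $C^5$ bound, we obtain
\begin{equation}\label{mom}
|\partial_y^2\tilde v(x,0)|\le Cs^{K+2},\qquad|x|\le3 .
\end{equation}
So $\partial_y^2v_\infty(x,0)=0$ there. By Holmgren's theorem, $c_\infty(x)=\partial_y^3v_\infty(x,0)$ does not vanish identically on $(-1,1)$. Choose $\zeta\in C_c^\infty(B_1)$ with $\int c_\infty(x)\zeta(x,0)\,dx\ne0$. By Taylor's formula,
\begin{equation}\label{tay}
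\nabla^2\tilde v=y\,c_\infty(x)\,e_2\otimes e_2+o(s),\quad\nabla\tilde v=O(s^2)\qquad\text{for }|x|\le3,\ 0<y<s .
\end{equation}

\textbf{Step 3. The oscillation produces a bending moment.} Let $z\in H^2_0(B_3^+)$ solve $a^0(z,\cdot)=-a^1(\tilde v,\cdot)$. By \eqref{tay}, $\|z\|_{H^2}\le Cs^{K+3/2}$. The function $\tilde v-z$ is a clamped solution for $a^0$, so it is bounded in every $C^j(\overline{B_2^+})$.

Put $X=\sigma/s^2$ and $Y=\nu/s^2=y/s$, and test with $Z_s=s\,\zeta\,Z(X,Y)$. This function vanishes on $\{y=0\}$. By Green's formula, with a uniformly smooth coefficient $m_0$,
\begin{equation}\label{green}
a^0(z,Z_s)+a^1(\tilde v,Z_s)=-\int m_0\,\partial_y^2z(x,0)\,\zeta(x,0)\,e^{iX}dx=O(s^{K+2}).
\end{equation}
For the last bound, write $z=\tilde v-(\tilde v-z)$. Use \eqref{mom} for the first part, and repeated integration by parts for the second.

We have $\|Z_s\|_{H^2}\le Cs^{-1/2}$. So replacing $a^0$ with $a_\infty$ changes $a^0(z,Z_s)$ by $o(s^{K+1})$. The operator of $a_\infty$ applied to $Z_s$ is $O(s^{-2}e^{-cy/s})$, and Hardy's inequality gives $\|z/y^2\|_{L^2}\le C\|z\|_{H^2}$. Thus $a_\infty(z,Z_s)=O(s^{K+2})$, and
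\[
a^0(z,Z_s)=o(s^{K+1}).
\]

It remains to compute $a^1(\tilde v,Z_s)$. By (c) and (d), near $P$ we have $\nabla^2w_+=b_P\,n\otimes n+o(1)$ with $b_P\simeq1$. In the frame of $P$, therefore,
\[
(\PP-\PP_1)(e_2\otimes e_2)=s^Kb_P^{-1}(\RR\Psi+o(1)),\qquad\Psi=(0,\cos X\,\rho(Y)),
\]
where $\RR\Psi$ is computed in the variables $(X,Y)$. Its entries are $(\RR\Psi)_{11}=\rho'\cos X$, $(\RR\Psi)_{12}=\frac12\rho\sin X$ and $(\RR\Psi)_{22}=0$. The mean over $X$ of $\RR\Psi\cdot\nabla^2Z$ is consequently $-\frac12(\rho Z_0)'$.

Use \eqref{tay}, average in $X$, and integrate by parts in $Y$. We obtain
\[
a^1(\tilde v,Z_s)=\frac{s^{K+1}}{2b_P}\Big(\int c_\infty(x)\zeta(x,0)\,dx\int_0^1\rho Z_0\,dY+o(1)\Big).
\]
By \eqref{J}, this contradicts \eqref{green}.
\end{proof}

We now prove Proposition \ref{Pb}, with $Q=2p+k+10$ and $\epsilon=\exp(-s^{-\kappa})$.

\medskip\noindent\textbf{Step 1. Moving the boundary.}
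For small $h\in\mathcal H$ put
\[
X_h=\chi\,h(\sigma)\,\vartheta(2\nu/s)\,n(\sigma),\qquad\Phi_h=\mathrm{id}+X_h,\qquad a_h(u,v)=a(u\circ\Phi_h^{-1},v\circ\Phi_h^{-1}).
\]
Let $\dot a_h$ be the part of $a_h-a$ that is linear in $h$. Let $\mathcal F$ be the Banach space of linear functionals on $V$ that are bounded with respect to $|\cdot|_*$.

The derivatives of $X_h$ up to order two are bounded by $Cs^{-2}\chi\|h\|$. The coefficients of $a_h$ depend in a $C^2$ way on these derivatives. With the Poincar\'e inequality on normal segments, we get
\begin{equation}\label{rem}
\begin{aligned}
\|(a_h-a_{h'})(u,\cdot)\|_{\mathcal F}+\|\dot a_{h-h'}(u,\cdot)\|_{\mathcal F}&\le Cs^{-2}\|h-h'\|\,\|u\|_{H^2},\\
\|(a_h-a_{h'}-\dot a_{h-h'})(u,\cdot)\|_{\mathcal F}&\le Cs^{-4}(\|h\|+\|h'\|)\|h-h'\|\,\|u\|_{H^2}.
\end{aligned}
\end{equation}

Let $v$ be as in Lemma \ref{Lo}. Differentiating $a_h$ and applying Green's formula gives Hadamard's identity
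\[
\dot a_h(w_-,v)=\int_{\Gamma'}\chi h\;\PP\nabla^2w_-\cdot\nabla^2v\,d\sigma-\int_{\Omega\setminus\overline{D_-}}(X_h\cdot\nabla v)\,\LL w_- .
\]
By (c), $\LL w_-=-\LL\varphi=O(\gamma s^{-4})$. So the last integral is at most $C\gamma s^{-4}\|h\|\,|v|_*$. Since $\gamma s^{-4-p}\to0$, Lemma \ref{Lo} implies
\begin{equation}\label{obs}
|v|_*\le2s^{-p}\sup_{\|h\|\le1}|\dot a_h(w_-,v)|+2\epsilon\|v\|_{H^2}.
\end{equation}

\medskip\noindent\textbf{Step 2. The linear problem.}
Let $Tu=(u,\partial_nu)|_\Sigma\in\mathcal Y:=L^2(\Sigma)^2$. For $\mathsf y\in\mathcal Y$, let $v_{\mathsf y}\in V$ solve $a(v_{\mathsf y},u)=(Tu,\mathsf y)$ for all $u\in V$. Then $\|v_{\mathsf y}\|_{H^2}\le C\|\mathsf y\|$, and \eqref{obs} applies to $v_{\mathsf y}$.

Thus, for $f\in\mathcal F$, the number $f(v_{\mathsf y})$ is a linear functional, of norm at most $C\|f\|$, of the pair
\[
\big(s^{-p}\,\dot a_{(\cdot)}(w_-,v_{\mathsf y}),\ \epsilon\mathsf y\big)\in\mathcal H^*\times\mathcal Y .
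\]
Apply the Riesz theorem on the closure of the space of these pairs. It gives $h(f)\in\mathcal H$ and $e(f)\in\mathcal Y$, linear in $f$, such that
\[
f(v_{\mathsf y})=\dot a_{h(f)}(w_-,v_{\mathsf y})+(e(f),\mathsf y),\qquad\|h(f)\|\le Cs^{-p}\|f\|,\quad\|e(f)\|\le C\epsilon\|f\| .
\]
Define $u(f)\in V$ by $a(u(f),\cdot)=f-\dot a_{h(f)}(w_-,\cdot)$. Testing with $v_{\mathsf y}$ shows that $Tu(f)=e(f)$. Moreover $\|u(f)\|_{H^2}\le Cs^{-p-2}\|f\|$.

\medskip\noindent\textbf{Step 3. The nonlinear problem.}
Since $V\subset V(D_+)$, on $V$ we have
\[
f_0:=\ell-a(w_-,\cdot)=a(\varphi,\cdot),\qquad\|f_0\|_{\mathcal F}\le C\gamma s^{-2}.
\]
Consider the equation
\[
f=f_0-(a_h-a)(u,\cdot)-(a_h-a-\dot a_h)(w_-,\cdot),\qquad h=h(f),\quad u=u(f).
\]
By \eqref{rem}, on the ball $\|f\|\le2\|f_0\|$ the right-hand side has Lipschitz constant at most $C\gamma s^{-2p-6}$. This tends to $0$, so the equation has a solution in the ball. For that solution,
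\[
a_h(w_-+u,\cdot)=\ell\quad\text{on }V.
\]
The map $\Phi_h$ is the identity near $\partial\Omega$. Hence $w_2=(w_-+u)\circ\Phi_h^{-1}$ is the solution corresponding to $D_2=\Phi_h(D_-)$.

The boundary of $D_2$ is the normal graph of $\chi h$, and $\|\chi h\|_{C^k}\le C\gamma s^{-p-2-k/2}\le s$. Finally, $w_+-w_2-\gamma y=-u$ near $\partial\Omega$. Therefore
\[
\|w_+-w_2-\gamma y\|_\Sigma\le C\|e(f)\|\le\epsilon .
\]
This completes the proof.\qed

\end{document}
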